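\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Err}{\mathcal E}
\newcommand{\Mean}{\mathcal M}
\newcommand{\Gen}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\Def}{\mathcal D}
\newcommand{\Sh}{\mathsf S}
\newcommand{\hZ}{\hat Z}
\newcommand{\tO}{\tilde O}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp strong and weak error asymptotics\\ for tau-leap methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact size of the error of Euler and midpoint tau-leaping under the classical scaling, with system size $V$ and time-step $h$. For the midpoint method, we lower the strong error bound of Anderson, Ganguly and Kurtz from $h^2+\sqrt{h/V}$ to $h^2+h/\sqrt V$, and show that in general no coupling does better. We identify the leading term of the weak error for $h=V^{-\beta}$ and every $\beta>0$, which solves the problem those authors left open for $\beta\ge1/3$, and we determine how much smoothness of the test function is needed. The main tool is an expansion of the error that requires no smoothness at all. It also gives the total variation error, which has order $\min\{1,\sqrt Vh^2+h\}$, together with its constant.
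\end{abstract}

\section{Introduction}

This paper determines the error of tau-leaping for reaction networks when the system size $V$ is large and the time-step $h$ is small. The setting is that of Anderson, Ganguly and Kurtz \cite{AGK}. We have three aims. The first is to find the best strong error that any coupling of the exact and approximate processes can achieve. The second is to find the leading term of the weak error of the midpoint method over the whole range of step-sizes. The third is to remove every regularity assumption on the test function, so that the analysis applies to probabilities of events and to histograms.

\subsection{The basic model}

Consider finitely many reactions, indexed by $k$, with reaction vectors $\nu_k\in\Z^d$. When the vector of concentrations is $y$, reaction $k$ fires at rate $VA_k^V(y)$. The concentration process solves
\begin{equation}\label{eq:X}
X(t)=x_0+\frac1V\sum_kY_k\Bigl(V\int_0^tA_k^V(X(s))\,ds\Bigr)\nu_k,
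\end{equation}
with independent unit Poisson processes $Y_k$. We put $F^V=\sum_kA_k^V\nu_k$, and we suppress the dependence of processes on $V$ and $h$.

\subsection{Numerical methods}

Fix $T>0$. Let $h=T/N$, $t_n=nh$, and $\eta(s)=t_n$ on $[t_n,t_{n+1})$. Tau-leaping \cite{Gil} uses constant rates during each step:
\begin{equation}\label{eq:Z}
Z(t)=x_0+\frac1V\sum_kY_k\Bigl(V\int_0^ta_k(Z\circ\eta(s))\,ds\Bigr)\nu_k .
\end{equation}
We treat the two methods of \cite{AGK} together and label them by an order $p$:
\[
a_k(z)=A_k^V(z)\quad(\text{Euler},\ p=1),\qquad
a_k(z)=A_k^V\bigl(z+\tfrac h2F^V(z)\bigr)\quad(\text{midpoint},\ p=2).
\]

\subsection{Previous error analyses}

For fixed $V$ and $h\to0$, convergence was studied by Rathinam et al.\ \cite{RPCG} and Li \cite{Li}. Karlsson and Tempone \cite{KT} gave a computable leading term for the weak error of the Euler method. Rathinam \cite{Rat} proved convergence in weighted total variation norms, again for fixed $V$.

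The regime $h=V^{-\beta}$, $0<\beta<1$, was introduced in \cite{AGK}. For the midpoint method, Theorem 3.3 there gives
\begin{equation}\label{eq:old}
\sup_{t\le T}\E|X(t)-Z(t)|\le CV^{-\min\{2\beta,(1+\beta)/2\}},
\end{equation}
and Theorem 3.17 shows that this rate is exact for a second coupling, which splits each reaction channel. The weak error is shown to be $O(V^{-2\beta})$ for $C^2$ test functions. Its leading term is found for $\beta<1/3$ (Theorem 4.5), and the case $\beta\ge1/3$ is posed as an open problem.

Hu, Li and Min \cite{HLM} and Anderson and Koyama \cite{AK} then allowed $h$ and $V$ to vary separately. For smooth test functions, their work bounds the weak error of the midpoint method by $C(h^2+h/V)$. The local expansions of \cite{HLM} also show that the method gains no order over Euler's in the covariance, and the matrix $\Gamma$ below measures the accumulated effect of that defect. The variance of the split coupling is analyzed in \cite{AHS}. For methods of weak order two, which we do not consider, see \cite{AK,SMF}.

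For the midpoint method with $h\sim V^{-\beta}$, we add the following.
\begin{enumerate}
\item The exponent in \eqref{eq:old} can be replaced by $\min\{2\beta,\beta+1/2\}$, which is larger for every $\beta>1/3$ (Theorem \ref{thm:strong}). The new exponent is optimal among all couplings (Theorem \ref{thm:W}).
\item The weak limit found in \cite{AGK} for $\beta<1/3$ holds for all $\beta<1$, provided the test function has smoothness of order $\max\{1,2\beta\}$ at a single point. This order cannot be lowered when $\beta>1/2$. We also find the limit for $\beta\ge1$ (Theorem \ref{thm:smooth}).
\item The total variation error has order $\min\{1,\sqrt Vh^2+h\}$, with explicit constants. It tends to zero exactly when $\beta>1/4$, whereas the Euler method needs $\beta>1/2$ (Theorem \ref{thm:TV}).
\end{enumerate}
The lower bounds require that two explicit coefficients, $\Err(T)$ and $\Gamma(T)$, do not vanish.

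Several ingredients are borrowed. The identity in Lemma \ref{lem:clock} is from \cite[Section 3.1]{AGK}. The cancellation in Lemma \ref{lem:defect} appears in \cite[Section 3.4]{AGK}, where it is masked by the noise of the split coupling. Expanding a weak error through the backward equation goes back to Talay and Tubaro \cite{TT}, and for measurable functions of diffusions to Bally and Talay \cite{BT}. Our regularity estimate is a lattice version of Bernstein's method, or of the reverse Poincar\'e inequality \cite{BGL}. Related total variation estimates for population processes near equilibrium are given in \cite{BLX}.

\subsection{Paper outline}

Section \ref{sec:ass} states the assumptions and defines the error coefficients. Section \ref{sec:strong} treats the strong error. Section \ref{sec:weak} treats the weak error and derives the lower bounds. Section \ref{sec:ex} works out an example.

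\section{Assumptions on the model}\label{sec:ass}

\subsection{Scalings and error coefficients}

We assume the following throughout.
\begin{enumerate}
\item[(i)] The $A_k^V$ are nonnegative and bounded uniformly in $V$. There are functions $A_k$ such that, with $F=\sum_kA_k\nu_k$, the equation $\dot x=F(x)$, $x(0)=x_0$, has a solution on $[0,T]$. On an open neighborhood $\Omega$ of $x([0,T])$, each $A_k$ is positive and $C^3$, and $\|A_k^V-A_k\|_{C^3(\Omega)}\le C/V$.
\item[(ii)] The $\nu_k$ generate the group $\Z^d$.
\item[(iii)] Limits are taken along any sequence with $V\to\infty$, $h\to0$ and $h\ge V^{-K}$, for some fixed $K$.
\end{enumerate}
The truncated mass action kinetics of \cite{AGK} satisfy (i). Condition (ii) is only a choice of coordinates: restrict to $x_0+\operatorname{span}\{\nu_k\}$ and use a basis of the lattice generated by the $\nu_k$. Condition (iii) allows $h\sim V^{-\beta}$ for every $\beta>0$. Constants $c,C$ never depend on $V$ or $h$, and inequalities are asserted for large $V$ and small $h$.

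Write $Hg$ for the Hessian of $g$. Expressions containing $HF$ are read componentwise. Define
\begin{equation}\label{eq:R}
R_k=\begin{cases}\frac12\nabla A_k\cdot F,&p=1,\\[2pt]
\frac16\nabla A_k\cdot(DF)F+\frac1{24}F^T(HA_k)F,&p=2,\end{cases}
\qquad R=\sum_kR_k\nu_k,
\end{equation}
and let $J(t)=DF(x(t))$ and $Q(t)=\sum_kA_k(x(t))\nu_k\nu_k^T$. Let the vectors $\Err,\Mean$ and the symmetric matrices $\Sigma,\Gamma$ vanish at time zero and solve
\begin{equation}\label{eq:odes}
\begin{aligned}
\dot\Sigma&=J\Sigma+\Sigma J^T+Q,&\qquad \dot\Err&=J\Err+R(x),\\
\dot\Gamma&=J\Gamma+\Gamma J^T+\tfrac12(JQ+QJ^T),&
\dot\Mean&=J\Mean+\tr\bigl[(\tfrac14Q+\tfrac12\Gamma)HF(x)\bigr].
\end{aligned}
\end{equation}
Here $\Err$ is the deterministic error process of \cite{AGK}, called $\Err_1$ there when $p=2$. By (i) and (ii), $Q$ is positive definite, and hence so is $\Sigma(t)$ for $t>0$. The ratio of the bias $h^p$ to the size $V^{-1/2}$ of the fluctuations is denoted by
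\[
\delta=\sqrt V\,h^p .
\]

\subsection{Redefining the kinetics}\label{sec:red}

Take a smooth $\chi$ with $0\le\chi\le1$, compactly supported in $\Omega$ and equal to one near $x([0,T])$. In the proofs we replace $A_k^V$ by $\chi A_k^V+1-\chi$, and likewise $A_k$. Then, on all of $\R^d$,
\begin{equation}\label{eq:global}
A_k^V\ge c>0,\qquad \|A_k^V\|_{C^3}\le C,\qquad \|A_k^V-A_k\|_{C^3}\le C/V .
\end{equation}

This replacement is harmless. The original and modified processes coincide as long as the modified $X(t)$ and $Z(t_n)$ stay near $x([0,T])$. By Lemma \ref{lem:mom} and (iii), this fails with probability $O(h^q)$ for every $q$. Both versions have bounded moments of all orders, because their rates are bounded. By the Cauchy--Schwarz inequality, each expectation in our theorems therefore changes by $O(h^q)$ for every $q$. This includes Theorem \ref{thm:main}, where the weights contain powers of $V$, since there $\sqrt V\le Ch^{-p}$.

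For bounded quantities no moments are needed in this argument. Thus Theorem \ref{thm:TV}, and Theorem \ref{thm:smooth} for bounded $f$, also hold for mass action kinetics with no truncation, whatever convention is used after an explosion.

\section{Strong error analysis}\label{sec:strong}

\subsection{Preliminaries}

We first change $Z$ between grid points, so that its rates follow the flow $\phi_s$ of $F^V$. Define $R_k^V$ by
\begin{equation}\label{eq:RV}
\frac1h\int_0^hA_k^V(\phi_s(z))\,ds=a_k(z)+h^pR_k^V(z).
\end{equation}
Dropping the superscripts $V$, the left side equals
\[
A_k+\tfrac h2\nabla A_k\cdot F+\tfrac{h^2}6\bigl(\nabla A_k\cdot(DF)F+F^T(HA_k)F\bigr)+O(h^3),
\]
while the midpoint rate equals $A_k+\frac h2\nabla A_k\cdot F+\frac{h^2}8F^T(HA_k)F+O(h^3)$. Hence, for both methods and uniformly in $z$,
\begin{equation}\label{eq:RVR}
R_k^V=R_k+O(h+1/V).
\end{equation}
Using the same $Y_k$ as before, let
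\begin{gather*}
\hZ(t)=x_0+\frac1V\sum_kY_k\Bigl(V\int_0^t\hat a_k(s)\,ds\Bigr)\nu_k,\\
\hat a_k(s)=A_k^V(\zeta(s))-h^pR_k^V(\hZ\circ\eta(s)),\qquad \zeta(s)=\phi_{s-\eta(s)}(\hZ\circ\eta(s)).
\end{gather*}
The rates $\hat a_k$ are positive by \eqref{eq:global}. We call the time integral of the $k$th rate of a process, without the factor $V$, its $k$th \emph{clock}. By \eqref{eq:RV} and induction on $n$, the clocks of $Z$ and $\hZ$ agree at every $t_n$, and so
\[
\hZ(t_n)=Z(t_n),\qquad n=0,\dots,N.
\]
At other times the clocks differ by $O(h^2)$, since the rates differ by $O(h)$.

Let $\mathcal G_t$ be the history of the reaction counts of $\hZ$, and let $n_j(t)$ count the firings of reaction $j$ in $(\eta(t),t]$. Given $\mathcal G_{\eta(t)}$, the $n_j(t)$ are independent Poisson variables with means $\Lambda_j(t)=V\int_{\eta(t)}^t\hat a_j(s)\,ds$. Put
\[
m(t)=\frac1V\sum_j\bigl(n_j(t)-\Lambda_j(t)\bigr)\nu_j .
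\]
For $q\ge2$, the $q$th absolute central moment of a Poisson variable with mean $\Lambda$ is at most $C_q(\Lambda+\Lambda^{q/2})$. Consequently
\begin{equation}\label{eq:m}
\hZ(t)=\zeta(t)+m(t)+O(h^{p+1}),\qquad
\E\bigl[|\sqrt Vm(t)|^q\bigm|\mathcal G_{\eta(t)}\bigr]\le C_qh\quad(q\ge2).
\end{equation}
By Taylor's theorem, the defect $\Def_k(t)=A_k^V(\hZ(t))-\hat a_k(t)$ satisfies
\begin{equation}\label{eq:D}
\Def_k(t)=h^pR_k^V(\hZ\circ\eta(t))+\nabla A_k^V(\zeta(t))\cdot m(t)+O\bigl(|m(t)|^2+h^{p+1}\bigr).
\end{equation}

\begin{lemma}\label{lem:mom}
For $q\ge1$ and $t+s\le T$,
\begin{gather*}
\E\sup_{[0,T]}|X-x|^q\le CV^{-q/2},\qquad
\E\sup_{[0,T]}\bigl(|\hZ-x|+|\zeta-x|\bigr)^q\le C(V^{-1/2}+h^p)^q,\\
\E_y|X(s)-x(t+s)|^q\le C\bigl(|y-x(t)|+V^{-1/2}\bigr)^q,
\end{gather*}
where $\E_y$ refers to $X(0)=y$. Moreover, $\xi(t)=\sqrt V(X(t)-x(t))$ converges in distribution, and with all moments, to $\Xi(t)\sim N(0,\Sigma(t))$.
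\end{lemma}

\begin{proof}
Let $\tilde Y_k(v)=Y_k(v)-v$ and $M^*=V^{-1}\sum_k\sup_{v\le CV}|\tilde Y_k(v)|$. Doob's inequality gives $\E(M^*)^q\le CV^{-q/2}$. The martingale parts of $X$ and $\hZ$ are at most $CM^*$, and $|\Def_k|\le C(h^p+|m|)\le C(h^p+M^*)$. Also $|\zeta-x|\le C(|\hZ\circ\eta-x\circ\eta|+1/V)$. The three bounds now follow from Gronwall's inequality. The last assertion is Kurtz's central limit theorem \cite[Chapter 11]{EK}. It is unaffected by the $O(1/V)$ perturbation of the rates, which changes the drift of $\xi$ by $O(V^{-1/2})$.
\end{proof}

\begin{lemma}[{\cite[Section 3.1]{AGK}}]\label{lem:clock}
If $\tau$ and $\tau'$ are the $k$th clocks at time $t$ of any two of $X,Z,\hZ$, then $\E|Y_k(V\tau)-Y_k(V\tau')|=V\E|\tau-\tau'|$.
\end{lemma}

\begin{proof}
Replacing $Y_k$ by $Y_k(\cdot\wedge v)$ does not alter any of the three processes before its $k$th clock exceeds $v/V$. So $V\tau$ and $V\tau'$ are bounded stopping times for the filtration $\sigma(Y_k(r),r\le v;\ Y_j,j\ne k)$, $v\ge0$. Since $Y_k$ is nondecreasing, the claim follows by optional stopping at their maximum and their minimum.
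\end{proof}

\subsection{Bounds on the strong error}

\begin{theorem}\label{thm:strong}
Let $X$ and $Z$ satisfy \eqref{eq:X} and \eqref{eq:Z}. Then
\[
\sup_{t\le T}\E|X(t)-Z(t)|\le C\bigl(h^p+h/\sqrt V\bigr).
\]
\end{theorem}

The rate \eqref{eq:old} results from bounding $m(t)$ by its size $\sqrt{h/V}$ at each time. The next lemma integrates first, and gains a factor $\sqrt h$.

\begin{lemma}\label{lem:defect}
We have
\[
\E\sup_{t\le T}\Bigl|\int_0^t\bigl(\Def_k(s)-h^pR_k(x(s))\bigr)ds\Bigr|\le C\bigl(h/\sqrt V+h^{p+1}\bigr).
\]
\end{lemma}

\begin{proof}
We use \eqref{eq:D}. By \eqref{eq:RVR} and Lemma \ref{lem:mom}, its first term differs from $h^pR_k(x(s))$ by $O(h^p(h+V^{-1/2}))$ in $L^1$. By \eqref{eq:m}, its last term is $O(h/V+h^{p+1})$ in $L^1$. For the middle term, set
\[
I_n=\int_{t_n}^{t_{n+1}}\nabla A_k^V(\zeta)\cdot m\,ds,\qquad
\bar I_n=\int_{t_n}^{t_{n+1}}|\nabla A_k^V(\zeta)\cdot m|\,ds .
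\]
Since $\zeta(s)$ is $\mathcal G_{\eta(s)}$-measurable, the $I_n$ are martingale differences. Also $\E\bar I_n^2\le Ch^3/V$. Doob's inequality gives
\[
\E\sup_{t\le T}\Bigl|\int_0^t\nabla A_k^V(\zeta)\cdot m\,ds\Bigr|^2
\le 8\sum_n\E I_n^2+2\sum_n\E\bar I_n^2\le Ch^2/V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
The $k$th clocks of $X$ and $\hZ$ differ by
\begin{equation}\label{eq:sigma}
\sigma_k(t)=\int_0^t\bigl(A_k^V(X)-A_k^V(\hZ)\bigr)ds+\int_0^t\Def_k\,ds .
\end{equation}
Lemmas \ref{lem:clock} and \ref{lem:defect} give
\[
\E|X(t)-\hZ(t)|\le\sum_k|\nu_k|\,\E|\sigma_k(t)|\le C\int_0^t\E|X-\hZ|\,ds+C\bigl(h^p+h/\sqrt V\bigr).
\]
Apply Gronwall's inequality, and note that $\E|\hZ(t)-Z(t)|\le Ch^2$ by Lemma \ref{lem:clock}.
\end{proof}

\subsection{Exact asymptotics}

Under the split coupling of \cite{AGK}, the scaled midpoint error has a deterministic limit for $\beta<1/3$. Under the present coupling, this range becomes $\beta<1/2$.

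\begin{theorem}\label{thm:path}
If $h/\sqrt V+V^{-1}\log V=o(h^p)$, then
\[
\E\max_{n\le N}\bigl|h^{-p}\bigl(X(t_n)-Z(t_n)\bigr)-\Err(t_n)\bigr|\to0 .
\]
In particular, this holds whenever $\delta$ is bounded away from zero.
\end{theorem}

\begin{proof}
For $0<\varepsilon\le1$, let
\[
\Theta_\varepsilon=\max_k\sup_{0\le v\le v'\le CV}\bigl(|\tilde Y_k(v')-\tilde Y_k(v)|-\varepsilon(v'-v)\bigr).
\]
Choose $\lambda>0$ with $e^\lambda-1-\lambda\le\varepsilon\lambda$. Then $\E\exp\{\lambda(|\tilde Y_k(v)|-\varepsilon v)\}\le2$ for all $v$. By monotonicity of $Y_k$, rounding $v,v'$ to integers costs at most a constant. There are $O(V^2)$ integer pairs, so Jensen's inequality gives $\E\Theta_\varepsilon\le C_\varepsilon\log V$.

Centering the Poisson processes, we can write
\[
X-\hZ=\sum_k(\sigma_k+\rho_k)\nu_k,\qquad |\rho_k(t)|\le\varepsilon|\sigma_k(t)|+\Theta_\varepsilon/V .
\]
Take $\varepsilon=1$. Then \eqref{eq:sigma}, Lemma \ref{lem:defect} and a pathwise use of Gronwall's inequality show that $\E\sup|X-\hZ|$ and $\E\sup|\sigma_k|$ are $O(h^p)$. Since $\varepsilon$ is arbitrary, it follows that $\E\sup|\rho_k|=o(h^p)$. Next,
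\[
|F^V(X)-F^V(\hZ)-J(X-\hZ)|\le C|X-\hZ|\bigl(|X-x|+|\hZ-x|+1/V\bigr).
\]
The supremum of the last factor exceeds $\varepsilon$ with probability $O(h^q)$ for every $q$. The supremum of the right side is therefore $o(h^p)$ in $L^1$. Using \eqref{eq:sigma} and Lemma \ref{lem:defect} again,
\[
X(t)-\hZ(t)=\int_0^tJ(X-\hZ)\,ds+h^p\int_0^tR(x)\,ds+r(t),\qquad \E\sup|r|=o(h^p).
\]
Compare this with \eqref{eq:odes} and apply Gronwall's inequality.
\end{proof}

\section{Weak error analysis}\label{sec:weak}

\subsection{Exact asymptotics of the law}

In the statements of this subsection, $\xi,\Xi,\Sigma,\Gamma,\Err$ and $\Mean$ are evaluated at $T$. Define the weight $w_t(y)=1+\sqrt V|y-x(t)|$ and the polynomials
\[
\psi_1(z)=\Err^T\Sigma^{-1}z,\qquad
\psi_2(z)=\tfrac12\bigl(z^T\Sigma^{-1}\Gamma\Sigma^{-1}z-\tr(\Sigma^{-1}\Gamma)\bigr).
\]
These are the logarithmic derivatives of the $N(0,\Sigma)$ density when its mean moves in the direction $\Err$ and when its covariance moves in the direction $\Gamma$. In particular, $\E[\Xi\psi_1(\Xi)]=\Err$ and $\E[\Xi\Xi^T\psi_2(\Xi)]=\Gamma$.

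\begin{theorem}\label{thm:main}
Suppose that $\delta$ is bounded, and let $q\ge0$. There is a constant $C$ such that every function $f$ with $|f|\le w_T^q$ satisfies
\begin{multline*}
\Bigl|\E f(X(T))-\E f(Z(T))-\E\bigl[f(X(T))\bigl(\delta\psi_1(\xi)+h\psi_2(\xi)\bigr)\bigr]\Bigr|\\
\le C\Bigl((\delta+h\log V)^2+(\delta+h)\frac{\log V}{\sqrt V}\Bigr).
\end{multline*}
If $\delta\to0$, the right side is $o(\delta+h)$.
\end{theorem}

The function $f$ may depend on $V$ and $h$. The next three theorems place no restriction on $\delta$.

\begin{theorem}\label{thm:smooth}
Let $f$ be a fixed function of at most polynomial growth, and let $1\le\alpha\le2$. Suppose that, for a vector $\ell$ and a symmetric matrix $B$,
\begin{equation}\label{eq:peano}
f(x(T)+z)=f(x(T))+\ell\cdot z+\tfrac12z^TBz+o(|z|^\alpha),\qquad z\to0.
\end{equation}
Then
\[
\E f(X(T))-\E f(Z(T))=h^p\,\ell\cdot\Err+\frac hV\Bigl(\ell\cdot\Mean+\frac12\tr(B\Gamma)\Bigr)+o\bigl(h^p+hV^{-\alpha/2}\bigr).
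\]
In particular, for the midpoint method with $h\sim V^{-\beta}$ and $\alpha=2$,
\[
V^{\min\{2\beta,1+\beta\}}\bigl(\E f(X(T))-\E f(Z(T))\bigr)\to
\begin{cases}
\ell\cdot\Err,&0<\beta<1,\\
\ell\cdot(\Err+\Mean)+\frac12\tr(B\Gamma),&\beta=1,\\
\ell\cdot\Mean+\frac12\tr(B\Gamma),&\beta>1.
\end{cases}
\]
For $\beta<1$, it suffices that \eqref{eq:peano} hold with $\alpha=\max\{1,2\beta\}$.
\end{theorem}

\begin{remark}
The exponent $2\beta$ is sharp. Let $p=2$ and $1/2<\beta<1$, so that $\delta=o(h)$. Suppose $v^T\Gamma v\ne0$, and take $f(y)=|v\cdot(y-x(T))|^\alpha$ with $1<\alpha\le2\beta$. This function is $C^1$, and its gradient vanishes at $x(T)$. By Theorem \ref{thm:main}, its weak error is asymptotic to
\[
hV^{-\alpha/2}\,\E\bigl[|v\cdot\Xi|^\alpha\psi_2(\Xi)\bigr]
=hV^{-\alpha/2}\,\frac\alpha2\,\frac{v^T\Gamma v}{v^T\Sigma v}\,\E|v\cdot\Xi|^\alpha .
\]
Multiplied by $V^{2\beta}$, this has a nonzero limit if $\alpha=2\beta$ and diverges if $\alpha<2\beta$. So \cite[Theorem 4.5]{AGK}, which is stated for all $C^1$ functions, extends in that form to $\beta\le1/2$, and no further when $\Gamma\neq0$.
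\end{remark}

Let $d_{TV}=\sup_U|P\{X(T)\in U\}-P\{Z(T)\in U\}|$.

\begin{theorem}\label{thm:TV}
\leavevmode
\begin{enumerate}
\item[(a)] If $\delta\to0$, then $d_{TV}=\frac12\E|\delta\psi_1(\Xi)+h\psi_2(\Xi)|+o(\delta+h)$.
\item[(b)] If $\delta\to\delta_0\in(0,\infty)$, then $d_{TV}\to P\{|\mathcal N|\le\frac{\delta_0}2(\Err^T\Sigma^{-1}\Err)^{1/2}\}$, where $\mathcal N$ is standard normal.
\item[(c)] If $\delta\to\infty$ and $\Err\ne0$, then $d_{TV}\to1$.
\end{enumerate}
If $\Err\ne0$ and $\Gamma\ne0$, then $d_{TV}\asymp\min\{1,\sqrt Vh^p+h\}$.
\end{theorem}

Let $d_W$ be the infimum of $\E|X(T)-Z(T)|$ over all couplings of the two laws. Let $\|\psi\|_*$ be the supremum of $\E[g(\Xi)\psi(\Xi)]$ over $1$-Lipschitz functions $g$ with $g(0)=0$.

\begin{theorem}\label{thm:W}
We have
\[
d_W=\Bigl\|h^p\psi_1+\frac h{\sqrt V}\psi_2\Bigr\|_*+o\Bigl(h^p+\frac h{\sqrt V}\Bigr).
\]
If $\Err\ne0$ and $\Gamma\ne0$, then $d_W\asymp h^p+h/\sqrt V$, so no coupling improves the rate in Theorem \ref{thm:strong}.
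\end{theorem}

\begin{remark}
Theorems \ref{thm:strong} and \ref{thm:W} settle the strong error in the norm $\sup_t\E|\cdot|$ used in \cite{AGK}. With the maximum over the grid inside the expectation, Theorem \ref{thm:path} gives the optimal midpoint rate for $\beta<1/2$. We do not determine that rate for $\beta\ge1/2$.
\end{remark}

\subsection{Preliminaries}

For a function $g$ on the lattice $x_0+V^{-1}\Z^d$ and for $b\in\Z^d$, let
\[
\Sh_bg(y)=g(y+b/V),\qquad \Delta_bg=\sqrt V(\Sh_bg-g),\qquad \Delta_k=\Delta_{\nu_k}.
\]
The generator of $X$ is $\Gen=\sqrt V\sum_kA_k^V\Delta_k$. For fixed $V$, it is a bounded operator in each polynomially weighted supremum norm, which justifies the uses of Dynkin's formula below. With $\LL=\partial_t+\Gen$, direct computation gives
\begin{align}
\LL(gg')&=g\LL g'+g'\LL g+\sum_kA_k^V\,\Delta_kg\,\Delta_kg',\label{eq:prod}\\
\LL\Delta_bg&=\Delta_b\LL g-\sum_k(\sqrt V\Delta_bA_k^V)\,\Sh_b\Delta_kg .\label{eq:comm}
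\end{align}

Fix $q\ge0$, a terminal time $t_*\in(0,T]$, and a function $f$ with $|f|\le w_{t_*}^q$. For $t\le t_*$, put
\[
u(t,y)=\E_yf(X(t_*-t)),\qquad\theta=\theta(t)=t_*-t+1/V .
\]
Then $\LL u=0$. We call $f$ \emph{regular} if all $|\Delta_kf|$ and $|\Delta_j\Delta_kf|$ are also bounded by $w_{t_*}^q$. The proofs of the next two lemmas are postponed to Section \ref{sec:delayed}.

\begin{lemma}\label{lem:reg}
For $0\le n\le3$ and fixed $b_1,\dots,b_n\in\Z^d$,
\[
|\Delta_{b_1}\cdots\Delta_{b_n}u(t,\cdot)|\le C\theta^{-n/2}w_t^q,
\]
with $C$ independent of $t$, $t_*$ and $f$. If $f$ is regular and $n\le2$, the factor $\theta^{-n/2}$ may be omitted.
\end{lemma}

Let $\Phi(t)$ solve $\dot\Phi=-\Phi J$ with $\Phi(t_*)=I$. With $\xi$ and $\Sigma$ evaluated at $t_*$, set
\[
f_1=\Sigma^{-1}\E[\xi f(X(t_*))],\qquad
f_2=\Sigma^{-1}\E\bigl[(\xi\xi^T-\Sigma)f(X(t_*))\bigr]\Sigma^{-1}.
\]

\begin{lemma}\label{lem:ibp}
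For fixed $t_*$, uniformly in $t\le t_*$ and $f$,
\begin{align*}
\E\Delta_ku(t,X(t))&=f_1\cdot\Phi(t)\nu_k+O(V^{-1/2}\log V),\\
\E\Delta_j\Delta_ku(t,X(t))&=(\Phi(t)\nu_j)^Tf_2\,\Phi(t)\nu_k+O\bigl(V^{-1/2}(\log V+\theta^{-1/2})\bigr).
\end{align*}
\end{lemma}

We next express the error through the first two differences of $u$. Let $c_{jk}(t)=A_j(x(t))\,\nu_j\cdot\nabla A_k(x(t))$, so that $\sum_{j,k}c_{jk}\nu_k\nu_j^T=JQ$.

\begin{lemma}\label{lem:rep}
Suppose that $\delta$ is bounded. For $0\le s\le t_*$,
\begin{multline}\label{eq:rep}
\E u(s,\hZ(s))-\E f(\hZ(t_*))=\int_s^{t_*}\Bigl\{\delta\sum_kR_k(x(t))\,\E\Delta_ku(t,\hZ(t))\\
+(t-\eta(t))\sum_{j,k}c_{jk}(t)\,\E\Delta_j\Delta_ku(t,\hZ(t))+r(t)\Bigr\}dt,
\end{multline}
where $|r(t)|\le C(h+V^{-1/2})(\delta\theta^{-1/2}+h\theta^{-1})$. Consequently,
\begin{equation}\label{eq:rough}
|\E u(s,\hZ(s))-\E f(\hZ(t_*))|\le C\bigl(\delta\sqrt{t_*-s}+h\log V\bigr).
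\end{equation}
If $f$ is regular, the left side of \eqref{eq:rough} is at most $C(\delta+h)$. The constants do not depend on $s$, $t_*$ or $f$.
\end{lemma}

\begin{proof}
By Dynkin's formula and $\LL u=0$, the left side of \eqref{eq:rep} equals
\[
\sum_k\int_s^{t_*}\sqrt V\,\E\bigl[\Def_k(t)\Delta_ku(t,\hZ(t))\bigr]dt .
\]
Insert \eqref{eq:D}. Since $\delta$ is bounded, $w_t(\hZ(t))$ has bounded moments, and
\[
w_t(\hZ(t))\le C\bigl(w_{\eta(t)}(\hZ\circ\eta(t))+\sqrt V|m(t)|\bigr).
\]
By \eqref{eq:m} and Lemma \ref{lem:reg}, the remainder in \eqref{eq:D} therefore contributes at most $C(hV^{-1/2}+\delta h)\theta^{-1/2}$ to the integrand.

For the term linear in $m$, we use the identity $\E[(n-\Lambda)g(n)]=\Lambda\E[g(n+1)-g(n)]$ for a Poisson variable $n$ with mean $\Lambda$ (see \cite{Chen}). Applied to each $n_j(t)$, conditionally on $\mathcal G_{\eta(t)}$, it gives
\[
\sqrt V\,\E\bigl[(\nabla A_k^V(\zeta)\cdot m)\,\Delta_ku\bigr]
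=\sum_j\E\Bigl[\bigl(\nabla A_k^V(\zeta)\cdot\nu_j\bigr)\frac{\Lambda_j}V\,\Delta_j\Delta_ku\Bigr].
\]
By \eqref{eq:RVR} and Lemma \ref{lem:mom}, we have in $L^2$
\begin{align*}
R_k^V(\hZ\circ\eta(t))&=R_k(x(t))+O(h+V^{-1/2}),\\
(\nabla A_k^V(\zeta)\cdot\nu_j)\Lambda_j/V&=(t-\eta(t))\bigl(c_{jk}(t)+O(h+V^{-1/2})\bigr).
\end{align*}
The Cauchy--Schwarz inequality and Lemma \ref{lem:reg} now give \eqref{eq:rep}. Its integrand is at most $C(\delta\theta^{-1/2}+h\theta^{-1})$ in absolute value, which gives \eqref{eq:rough}. For regular $f$, the same estimates hold with $\theta$ replaced by one.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the estimate for $\hZ(t_*)$ at any fixed $t_*\in(0,T]$, with all coefficients evaluated at $t_*$. The theorem is the case $t_*=T$.

For $s=0$, the left side of \eqref{eq:rep} is $\E f(X(t_*))-\E f(\hZ(t_*))$. We first replace $\hZ(t)$ by $X(t)$ on the right side. To do so, apply \eqref{eq:rough} with $s=0$ and terminal time $t$ to the test functions $\theta^{1/2}\Delta_ku(t,\cdot)$ and $\theta\Delta_j\Delta_ku(t,\cdot)$. Both are bounded by $Cw_t^q$. The replacement costs at most
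\[
C(\delta+h\log V)\int_0^{t_*}(\delta\theta^{-1/2}+h\theta^{-1})\,dt\le C(\delta+h\log V)^2 .
\]
We then apply Lemma \ref{lem:ibp}, at a cost of $C(\delta+h)V^{-1/2}\log V$. The factor multiplying $t-\eta(t)$ is now bounded and Lipschitz in $t$, uniformly in $f$. So replacing $t-\eta(t)$ by $h/2$ costs $O(h^2)$. Finally, $\int|r|\,dt\le C(h+V^{-1/2})(\delta+h\log V)$. Each of these errors is within the stated bound. What remains is
\[
\delta f_1\cdot\int_0^{t_*}\Phi R(x)\,dt+\frac h2\tr\Bigl(f_2\int_0^{t_*}\Phi JQ\Phi^Tdt\Bigr)
=\delta f_1\cdot\Err+\frac h2\tr(f_2\Gamma),
\]
by \eqref{eq:odes} and the symmetry of $f_2$. This equals $\E[f(X(t_*))(\delta\psi_1(\xi)+h\psi_2(\xi))]$.

The last assertion of the theorem holds because $h\le CV^{-1/(2p)}$, so that $h\log^2V\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By passing to subsequences, we may assume that either $\delta\ge c>0$ or $\delta\to0$.

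Suppose $\delta\ge c$. By Theorem \ref{thm:path}, the linear part of $f$ contributes $h^p\ell\cdot\Err+o(h^p)$. For some $q\ge3$ and every $\varepsilon>0$, the part of $f(x(T)+z)$ beyond the affine terms is bounded by $\varepsilon|z|+C_\varepsilon|z|^q$. Since $V^{-1/2}\le Ch^p$, Lemma \ref{lem:mom} shows that this part contributes $o(h^p)$. Also $h/V=o(h^p)$, so the claim holds.

Suppose $\delta\to0$. Theorem \ref{thm:main} and Lemma \ref{lem:mom} show that the quadratic part of $f$ contributes
\[
V^{-1}\bigl(\tfrac h2\tr(B\Gamma)+o(\delta+h)\bigr).
\]
The remainder in \eqref{eq:peano} is bounded by
\[
\varepsilon|z|^\alpha+C_\varepsilon|z|^q\le V^{-\alpha/2}(\varepsilon+C_\varepsilon V^{-1/2})\,w_T^q .
\]
By Theorem \ref{thm:main}, it contributes $o((\delta+h)V^{-\alpha/2})$, which is $o(h^p+hV^{-\alpha/2})$. It remains to show that $\mu(t)=\E X(t)-\E\hZ(t)$ satisfies
\begin{equation}\label{eq:mean}
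\mu(T)=h^p\Err(T)+\frac hV\Mean(T)+o(h^p+h/V).
\end{equation}

We have
\[
\dot\mu(t)=\E F^V(X(t))-\E F^V(\hZ(t))+\sum_k\E\Def_k(t)\,\nu_k .
\]
Carry the expansion \eqref{eq:D} one order further. The term linear in $m$ has mean zero, the conditional covariance of $m$ is $V^{-2}\sum_j\Lambda_j\nu_j\nu_j^T$, and $\E|m|^3\le ChV^{-3/2}$. Hence, uniformly in $t$,
\[
\sum_k\E\Def_k(t)\,\nu_k=h^pR(x(t))+\frac{t-\eta(t)}{2V}\tr\bigl[Q(t)HF(x(t))\bigr]+o(h^p+h/V).
\]
Next, define $g_t$ by
\[
F^V(y)=F^V(x(t))+DF^V(x(t))(y-x(t))+V^{-1}g_t(y).
\]
Then $|g_t|\le Cw_t^2$, $|\Delta_kg_t|\le Cw_t$ and $|\Delta_j\Delta_kg_t|\le C$. By the regular case of Lemma \ref{lem:rep}, the difference $\E g_t(X(t))-\E g_t(\hZ(t))$ is $O(\delta+h)$ uniformly in $t$. Moreover,
\[
g_t(y)=\tfrac V2(y-x(t))^THF(x(t))(y-x(t))+O(V^{-1/2}w_t(y)^3).
\]
By Theorem \ref{thm:main} at terminal time $t$, the same difference equals $\frac h2\tr[\Gamma(t)HF(x(t))]+o(\delta+h)$ for each $t>0$. Dominated convergence gives, uniformly in $t$,
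\[
\mu(t)=\int_0^t\Bigl(DF^V(x)\mu+h^pR(x)+\frac hV\tr\bigl[(\tfrac14Q+\tfrac12\Gamma)HF(x)\bigr]\Bigr)ds+o(h^p+h/V).
\]
Since $DF^V(x)=J+O(1/V)$, Gronwall's inequality yields \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
For (a), take the supremum over $|f|\le1$ in Theorem \ref{thm:main} and use Lemma \ref{lem:mom}. For (c), Lemma \ref{lem:mom} and Theorem \ref{thm:path} show that $h^{-p}(X(T)-x(T))\to0$ and $h^{-p}(Z(T)-x(T))\to-\Err$ in probability.

In case (b), the same two results give
\[
\hat\xi=\sqrt V(Z(T)-x(T))\Rightarrow\Xi-\delta_0\Err .
\]
We strengthen this to a local limit theorem. Let $|f|\le1$ and $0<r<T$. By \eqref{eq:comm} and Lemma \ref{lem:reg} with $q=0$, both $|\Delta_ku|$ and $|\LL\Delta_ku|$ are at most $C\theta^{-1/2}$. Dynkin's formula then gives
\[
\sup_y|\E_y\Delta_kf(X(r))|\le Cr^{-1/2}.
\]
For $b\in\Z^d$, assumption (ii) lets us write $\Sh_bf-f$ as a sum of at most $C|b|$ terms $\pm V^{-1/2}\Delta_kf'$, where each $f'$ is a translate of $f$. Applying \eqref{eq:rough} to $\Sh_bf-f$ with $s=T-r$, we obtain
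\begin{equation}\label{eq:shift}
|\E(\Sh_bf-f)(Z(T))|\le C\bigl(\sqrt r+h\log V+|b|(Vr)^{-1/2}\bigr).
\end{equation}

Let $\pi_V$ be the density of $\hat\xi+V^{-1/2}U$, with $U$ independent and uniform on $[0,1]^d$. The norm $\|\pi_V(\cdot+z)-\pi_V\|_1$ is an average of the corresponding norms for shifts $b/\sqrt V$, where $b\in\Z^d$ and $|b-\sqrt Vz|\le C$. So \eqref{eq:shift} with $r=|z|$ gives, for small $z$,
\[
\limsup\|\pi_V(\cdot+z)-\pi_V\|_1\le C|z|^{1/2}.
\]
After convolution with any fixed Gaussian kernel, $\pi_V$ converges in $L^1$, by weak convergence and Scheff\'e's lemma. The last display allows the variance of the kernel to tend to zero. Hence $\pi_V$ converges in $L^1$ to the $N(-\delta_0\Err,\Sigma)$ density.

The same argument, without the need for \eqref{eq:rough}, applies to $\xi$ and gives the $N(0,\Sigma)$ density. Adding $V^{-1/2}U$ preserves the total variation distance between laws on the common lattice. So $d_{TV}$ converges to the distance between these two Gaussian laws, which is (b).

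Finally, $\psi_1$ is odd and $\psi_2$ is even, so
\[
\E|\delta\psi_1(\Xi)+h\psi_2(\Xi)|\ge\max\{\delta\,\E|\psi_1(\Xi)|,\ h\,\E|\psi_2(\Xi)|\}.
\]
The last assertion follows by passing to subsequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Gaussian integration by parts gives $\E[g(\Xi)\psi_1(\Xi)]=\Err\cdot\E\nabla g(\Xi)$, so $\|\psi_1\|_*=|\Err|$. We again pass to subsequences.

Suppose $\delta\ge c$. Then $h/\sqrt V=o(h^p)$. Theorem \ref{thm:path} and the bound $d_W\ge|\E X(T)-\E Z(T)|$ give $d_W=h^p|\Err|+o(h^p)$, as required.

Suppose $\delta\to0$. By Kantorovich duality, $\sqrt Vd_W$ is the supremum of $\E g(\xi)-\E g(\hat\xi)$ over $1$-Lipschitz $g$ with $g(0)=0$. Apply Theorem \ref{thm:main} with $q=1$. The functions $g\psi_i$ are locally equicontinuous and have a common polynomial bound. By Lemma \ref{lem:mom}, $\E[g(\xi)\psi_i(\xi)]\to\E[g(\Xi)\psi_i(\Xi)]$ uniformly in $g$, which proves the formula.

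Restricting the supremum to odd $g$, and then to even $g$, shows that
\[
\|h^p\psi_1+hV^{-1/2}\psi_2\|_*\ge\max\{h^p|\Err|,\ hV^{-1/2}\|\psi_2\|_*\}.
\]
If $\Gamma\ne0$, then $\psi_2$ is a nonzero polynomial with $\E\psi_2(\Xi)=0$, and so $\|\psi_2\|_*>0$.
\end{proof}

\subsection{Proofs of the regularity lemmas}\label{sec:delayed}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Let $P_s$ be the semigroup of $X$ and let $v(s)=P_sf$. Put
\[
G_0=v^2,\qquad G_n=\sum_{k_1,\dots,k_n}(\Delta_{k_1}\cdots\Delta_{k_n}v)^2 .
\]
Let $\Delta^{(n)}=\Delta_{k_1}\cdots\Delta_{k_n}$ with $1\le n\le3$. We use the product rule
\[
\Delta_k(gg')=g\Delta_kg'+g'\Delta_kg+V^{-1/2}\Delta_kg\,\Delta_kg'.
\]
It shows that $\Delta^{(n)}\Gen v-\Gen\Delta^{(n)}v$ is a sum of boundedly many terms. Each is a product of a factor at most $\sqrt V$, a difference of some $A_j^V$ of order between $1$ and $n$, and a difference of $v$ of order between $1$ and $n+1$, all evaluated at the same point. The differences of $A_j^V$ are $O(V^{-1/2})$ by \eqref{eq:global}. Hence
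\[
|(\partial_s-\Gen)\Delta^{(n)}v|\le C\sum_{i=1}^{n+1}G_i^{1/2}.
\]
Now $(\partial_s-\Gen)g^2=2g(\partial_s-\Gen)g-\sum_kA_k^V(\Delta_kg)^2$, and $A_k^V\ge c$. Young's inequality gives
\begin{equation}\label{eq:bern}
(\partial_s-\Gen)G_n\le-\frac c2G_{n+1}+C\sum_{i=1}^nG_i,\qquad 0\le n\le3,
\end{equation}
where the sum is empty for $n=0$.

Let $G=\sum_{n=0}^3(\lambda s)^nG_n$, with $0<\lambda\le1/T$. In the bound for $(\partial_s-\Gen)G$ obtained from \eqref{eq:bern}, the coefficient of $G_4$ is nonpositive. For $1\le i\le3$, the coefficient of $G_i$ is at most
\[
(\lambda s)^{i-1}\bigl(3\lambda-c/2+3C\lambda T\bigr).
\]
For a small fixed $\lambda$, we thus have $(\partial_s-\Gen)G\le0$. So $r\mapsto P_{s-r}G(r)$ is nonincreasing, and $G(s)\le P_s(f^2)$. For $s=t_*-t$, Lemma \ref{lem:mom} gives $P_s(f^2)\le Cw_t^{2q}$. Therefore $|u|\le Cw_t^q$ and $|\Delta^{(n)}u|\le Cs^{-n/2}w_t^q$.

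Since $\Sh_bw_t\le(1+|b|)w_t$, we also have the trivial bound $|\Delta^{(n)}u|\le CV^{n/2}w_t^q$. Together these prove the claim for the directions $\nu_k$. By (ii), each $\Delta_b$ is a finite signed sum of translates of the $\Delta_k$, and the general case follows.

If $f$ is regular, we use instead that $G'=G_0+G_1+G_2$ satisfies $(\partial_s-\Gen)G'\le CG'$ by \eqref{eq:bern}. Then $G'(s)\le e^{Cs}P_sG'(0)\le Cw_t^{2q}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ibp}]
Write $\tO(\varepsilon)$ for a function bounded by $C\varepsilon w_t^{q'}$, for some fixed $q'$. By Lemma \ref{lem:mom}, its expectation at $X(t)$ is $O(\varepsilon)$. Let $\nabla_V$ and $\nabla_V^2$ be the vector of first differences and the symmetric matrix of second differences in the standard basis directions.

For fixed $b,b'$, the function $\Sh_{b'}\Delta_bg-b\cdot\nabla_Vg$ is $V^{-1/2}$ times a finite signed sum of translated second differences of $g$. Also,
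\[
\sqrt V\Delta_bA_k^V=b\cdot\nabla A_k(x(t))+\tO(V^{-1/2}),\qquad
\sqrt V\Delta_{b'}\Delta_bA_k^V=O(V^{-1/2}).
\]
Using \eqref{eq:comm} once and then twice, together with Lemma \ref{lem:reg}, we find
\begin{equation}\label{eq:Lu}
\begin{aligned}
\LL\Delta_bu&=-b^TJ^T\nabla_Vu+\tO(V^{-1/2}\theta^{-1}),\\
\LL\Delta_b\Delta_{b'}u&=-b^T\bigl(J^T\nabla_V^2u+(\nabla_V^2u)J\bigr)b'+\tO(V^{-1/2}\theta^{-3/2}).
\end{aligned}
\end{equation}
Let $g_1$ and $g_2$ solve
\[
\dot g_1=-J^Tg_1,\quad g_1(0)=\nabla_Vu(0,x_0),\qquad
\dot g_2=-J^Tg_2-g_2J,\quad g_2(0)=\nabla_V^2u(0,x_0).
\]
Apply Dynkin's formula to \eqref{eq:Lu}. For basis vectors $b,b'$, Gronwall's inequality gives
\begin{equation}\label{eq:g}
\begin{aligned}
\E\Delta_bu(t,X(t))&=b\cdot g_1(t)+O(V^{-1/2}\log V),\\
\E\Delta_b\Delta_{b'}u(t,X(t))&=b^Tg_2(t)b'+O(V^{-1/2}\theta^{-1/2}).
\end{aligned}
\end{equation}
For any other fixed $b,b'$, these relations hold at $t=0$ by Lemma \ref{lem:reg}, because $\theta(0)\ge t_*$. They extend to all $t$ by integrating \eqref{eq:Lu} and using the case of basis vectors.

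Since $g_1(t)=\Phi(t)^Tg_1(t_*)$ and $g_2(t)=\Phi(t)^Tg_2(t_*)\Phi(t)$, it remains to prove
\begin{equation}\label{eq:ident}
g_i(t_*)=f_i+O(V^{-1/2}\log V),\qquad i=1,2.
\end{equation}
Regard $\xi=\sqrt V(y-x(t))$ as a function of $(t,y)$. Then $\Delta_k\xi=\nu_k$ and $\LL\xi=J\xi+\tO(V^{-1/2})$. By \eqref{eq:prod} and \eqref{eq:odes}, the matrix $\Pi=\xi\xi^T-\Sigma(t)$ satisfies
\[
\LL\Pi=J\Pi+\Pi J^T+\tO(V^{-1/2}),\qquad
\Delta_k\Pi=\nu_k\xi^T+\xi\nu_k^T+O(V^{-1/2}).
\]
Consider the expectations
\[
U_1=\E[\xi u],\qquad U_2=\E[\xi(\nabla_Vu)^T],\qquad U_3=\E[\Pi u],
\]
all taken at $(t,X(t))$. They vanish at $t=0$. By \eqref{eq:prod}, \eqref{eq:Lu} and \eqref{eq:g},
\begin{align*}
\dot U_1&=JU_1+Qg_1+O\bigl(V^{-1/2}(\log V+\theta^{-1})\bigr),\\
\dot U_2&=JU_2-U_2J+Qg_2+O(V^{-1/2}\theta^{-3/2}),\\
\dot U_3&=JU_3+U_3J^T+U_2Q+QU_2^T+O(V^{-1/2}\theta^{-1}).
\end{align*}
Without the error terms, this system is solved by $\Sigma g_1$, $\Sigma g_2$ and $\Sigma g_2\Sigma$, as one checks from $\dot\Sigma=J\Sigma+\Sigma J^T+Q$. Gronwall's inequality gives, in turn,
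\begin{gather*}
U_1=\Sigma g_1+O(V^{-1/2}\log V),\qquad U_2=\Sigma g_2+O(V^{-1/2}\theta^{-1/2}),\\
U_3=\Sigma g_2\Sigma+O(V^{-1/2}\log V).
\end{gather*}
At $t=t_*$, we have $U_1=\Sigma f_1$ and $U_3=\Sigma f_2\Sigma$. Since $\Sigma(t_*)$ is invertible, \eqref{eq:ident} follows.
\end{proof}

\section{Example}\label{sec:ex}

\begin{example}
We apply the midpoint method to the isomerization $A\to B$ of \cite[Example 5.1]{AGK}. Tracking only $A$, we have $d=1$, $\nu_1=-1$, $A_1(y)=y$ and $x_0=1$. The solutions of \eqref{eq:odes} are
\[
\Sigma(t)=e^{-t}(1-e^{-t}),\qquad\Gamma=-\Sigma,\qquad\Err(t)=-\tfrac16te^{-t},\qquad\Mean=0 .
\]
(The formula for $\Err$ is printed with the opposite sign in that example.) Thus $\Err(T)$ and $\Gamma(T)$ are nonzero, and all of our lower bounds apply.

The coefficients can be checked directly. Put $r=1-h+h^2/2$. Apart from the negligible event that $Z$ becomes negative, the one-step recursions for the first two moments give
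\[
\E Z(t_n)=r^n,\qquad V\operatorname{Var}Z(t_n)=r^{n-1}(1-r^n).
\]
At time $T$ these equal $e^{-T}(1+Th^2/6)+O(h^3)$ and $(1+h)\Sigma(T)+O(h^2)$, in agreement with $\Err$ and $\Gamma$.

Here $\psi_2(\Xi)=-\frac12(\mathcal N^2-1)$ with $\mathcal N$ standard normal. For $h\sim V^{-\beta}$ with $\beta>1/2$, Theorems \ref{thm:TV} and \ref{thm:W} give
\[
d_{TV}\sim\frac h{\sqrt{2\pi e}},\qquad d_W\sim h\sqrt{\frac{\Sigma(T)}{2\pi V}} .
\]
In this range the method computes the mean to second order in $h$, but the distribution only to first order.
\end{example}

\end{document}
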